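\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Selecting the Number of Communities by Self-Scaling:\\ Unknown Variances, Heavy Tails and Bounded Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the selection of the number of communities in the weighted degree-corrected stochastic block model. Liu and Li scale a fitted variance profile to be doubly stochastic and compare the eigenvalues of the normalized adjacency matrix with $2+\epsilon$. Their consistency theorem needs a known variance function, subexponential weights, balanced degrees, a fixed number of communities, and expected degrees of order at least $\log^6 n$. We scale the observed squared weights instead. We prove that the normalized noise then has norm at most $2+\epsilon$, with Lindeberg's condition as the only restriction on tails and sparsity. The resulting estimator uses no variance function and no clustering. It allows infinite fourth moments, unbalanced degrees and a growing number of communities. In the setting of Liu and Li it is consistent once the expected degree exceeds a constant, which is the optimal order, whereas their statistic can fail below degree $\log^2 n$. For diverging degrees it comes arbitrarily close to the optimal signal threshold.
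\end{abstract}

\section{INTRODUCTION}
\label{sec:intro}

Most community detection methods take the number of communities $K$ as an input. Choosing it is harder for weighted networks than for binary ones, because the law of the weights is seldom known. \citet{liu2025} addressed this with a weighted degree-corrected stochastic block model (DCSBM) that specifies only the mean $M$ and the variance profile $V$ of the adjacency matrix $A$. Their method, Stepwise Variance Profile Scaling (SVPS), estimates a diagonal matrix $\Psi$ that makes $\Psi V\Psi$ doubly stochastic, and compares the eigenvalues of $\Psi^{1/2}A\Psi^{1/2}$ with $2+\epsilon$. They prove consistency when $V$ is a known function of $M$, the weights satisfy a Bernstein condition, $K$ is fixed, the model is balanced, and the degree parameters satisfy $\theta_{\min}\ge n^{-1/2}\log^3 n$. They ask whether the logarithms, the balance and the variance function can be relaxed.

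The norm of a matrix is at least the norm of each of its rows. Scaling $V$ controls the \emph{expected} squared norm of each row. In a sparse or heavy-tailed network some rows are far larger than expected, and they create spurious eigenvalues. This suggests controlling the \emph{observed} row norms, by solving
\begin{equation}
\label{eq:scaling}
\psi_i\Big(\tau+\sum_{j\ne i}A_{ij}^2\psi_j\Big)=1,\qquad i=1,\dots,n,
\end{equation}
where $\tau>0$ is a regularizer. We call this \emph{self-scaling}. Every row of $\Psi^{1/2}A\Psi^{1/2}$ then has norm at most one. The difficulty is that $\Psi$ now depends on the noise, and it need not be uniformly close to any deterministic scaling. Norm bounds for matrices with independent entries therefore do not apply.

We show that the threshold $2$ is valid nonetheless (Theorem~\ref{thm:null}). This has the following consequences.
\begin{itemize}
\item In the model of \citet{liu2025}, the sparsity condition becomes $\theta_{\min}\ge Cn^{-1/2}$, which is optimal up to $C$. The variance function is not needed, uniformly integrable second moments replace the Bernstein condition, and $K$ may grow (Corollary~\ref{cor:main}).
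\item The null and underfitting bounds allow unbalanced communities, arbitrarily small degree parameters and polynomially large ones (Theorems~\ref{thm:null} and~\ref{thm:under}).
\item In balanced models with diverging degrees, it suffices that the $K$-th eigenvalue of the ideally scaled mean exceed $1$ by any prescribed margin (Theorem~\ref{thm:sharp}). No estimator achieves a smaller constant over this class.
\item A change of statistic is necessary. SVPS can be inconsistent when $\theta_{\min}=o(n^{-1/2}\log n)$, even with the correct variance function (Proposition~\ref{prop:limits}).
\end{itemize}

\subsection{Related Work}

For binary networks, methods for selecting $K$ include stepwise goodness-of-fit testing \citep{jin2023} and eigengap ratios \citep{wu2026}. The Bethe--Hessian reaches the Kesten--Stigum threshold in the stochastic block model at bounded degree \citep{stephan2025,dong2026}. \citet{stephan2022} locate the outliers of the non-backtracking matrix of a weighted graph, for bounded or Gaussian weights and degrees $d$ with $\log^2d=o(\log n)$.

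Rank selection by variance scaling is due to \citet{landa2022}, and \citet{leeb2021} normalizes by empirical row and column variances. \citet{landa2025} and \citet{landa2026} estimate the scaling from the resolvent, without a variance function, under moment bounds on the noise. Equation \eqref{eq:scaling} is the Dyson equation used in these two papers, with observed squares in place of variances. \citet{bao2026} handle an unknown profile by random splitting, for dense noise with all moments bounded. Here the tails and the sparsity are restricted only by Lindeberg's condition.

That condition does not bound the norm under a deterministic scaling. Outliers appear when the fourth moment is infinite \citep{bai1988} or the degree is $o(\log n)$ \citep{bbk2019}. Trimming or reweighting restores the norm up to a constant factor \citep{le2017,rebrova2018}, whereas we need the constant $2$. Self-normalization is known to weaken moment conditions for sample correlation matrices \citep{heiny2018}, where each row is normalized separately and the rows stay independent.

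Our proof uses the trace method, with the reduction of non-backtracking walks to segments as in \citet{friedman1991} and \citet{bbk2020}. The use of the Earle--Hamilton theorem for Dyson equations comes from \citet{helton2007}. The new step is a Cauchy estimate for the scaling. It recovers the cancellation on edges that a walk traverses only once, although the scaled entries are dependent.

\subsection{Organization of the Paper}

Section~\ref{sec:model} gives the model and Section~\ref{sec:method} the procedure. Section~\ref{sec:main} states the results, and Section~\ref{sec:discussion} describes their limits. Appendix~\ref{sec:lemmas} proves two stability properties of the scaling. Appendices~\ref{sec:proofs} and~\ref{sec:proof_sharp} prove the main results.

\section{WEIGHTED DEGREE-CORRECTED STOCHASTIC BLOCK MODELS}
\label{sec:model}

The $n$ nodes form communities $\N_1,\dots,\N_K$, the smallest of size $n_{\min}$. Let $\Pi\in\{0,1\}^{n\times K}$ be the membership matrix. The matrix $A$ is symmetric, and its entries on and above the diagonal are independent real random variables with finite variances $V_{ij}$. Its mean is
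\[
M=\Theta\Pi B\Pi^\top\Theta,
\]
where $\Theta=\diag(\theta_1,\dots,\theta_n)$ is positive and $B$ is symmetric and invertible with unit diagonal. No relation between $V$ and $M$ is imposed. Put
\[
Q_{ij}=M_{ij}^2+V_{ij},\qquad \sigma^2=\frac1n\sum_{i\ne j}Q_{ij}.
\]
Our procedure ignores self-loops. We therefore set the diagonal of $A$ to zero, while $M$, $V$ and $Q$ keep theirs.

Eigenvalues are ordered by decreasing modulus. For a matrix, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\|\cdot\|_\infty$ the largest absolute row sum. The entrywise product is written $\circ$.

\section{METHODOLOGY}
\label{sec:method}

\subsection{Self-Scaling and Spectral Statistic}

Equation \eqref{eq:scaling} has a unique positive solution for every $A$ (Lemma~\ref{lem:l1}). It is found by minimizing the strictly convex function $\sum_i(\tau e^{u_i}-u_i)+\sum_{i<j}A_{ij}^2e^{u_i+u_j}$ of $u=\log\psi$. With $\Psi=\diag(\psi)$, define
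\[
T_{n,m}=\big|\lambda_{m+1}(\Psi^{1/2}A\Psi^{1/2})\big|,\qquad
\widehat K=\min\{m\ge0:\ T_{n,m}\le2+\epsilon\}.
\]
One scaling serves all $m$, so $\widehat K$ is the number of eigenvalues of modulus above $2+\epsilon$. The default regularizer is
\[
\hat\tau=\gamma\hat\sigma,\qquad \hat\sigma^2=\frac1n\sum_{i\ne j}A_{ij}^2,
\]
where $\gamma,\epsilon\in(0,1)$ are fixed.

\subsection{Residual Version}

In a dense network $A_{ij}^2$ overestimates $V_{ij}$, which costs a constant factor in power. The following variant removes this loss. It is used only in Theorem~\ref{thm:sharp}. Let $t$ be the largest power of two not exceeding $\hat\sigma n^{-1/4}$, let $\rho=tn^{5/8}$, and set
\[
\widetilde A_{ij}=A_{ij}\one\{|A_{ij}|\le t\},\qquad
\widehat M=\widetilde A^3(\widetilde A^2+\rho^2I)^{-1},\qquad
R_{ij}=A_{ij}-\widehat M_{ij}\one\{|A_{ij}|\le t\}.
\]
The residual version uses $R_{ij}^2$ in place of $A_{ij}^2$ in \eqref{eq:scaling} and is otherwise unchanged.

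\section{MAIN RESULTS}
\label{sec:main}

As in \citet{liu2025}, we treat the null case $m=K$ and the underfitting case $m<K$ separately.

\subsection{Assumptions}

\begin{assumption}
\label{ass:main}
For deterministic $\tau>0$, $\kappa\ge1$ and $\eta>0$, the following hold.
\begin{itemize}
\item{} [Spread]
\[
\max_{i,j}Q_{ij}\le\tau^2n^{-0.9}\qquad\text{and}\qquad \frac1{n^2}\sum_{i,j}\Big(\frac{nQ_{ij}}{\tau^2}\Big)^3\le\kappa .
\]
\item{} [Lindeberg condition]
\[
\frac1n\sum_{i\ne j}\E\big[A_{ij}^2;\ |A_{ij}|>\eta\tau\big]\le\eta\tau^2 .
\]
\end{itemize}
\end{assumption}

There is no lower bound on any degree, variance or community size. Suppose that $\tau=\gamma\sigma$ and $Q_{ij}\asymp\theta_i\theta_j$, and let $\bar\theta$ be the average of the $\theta_i$. The spread condition then holds if the ratios $\theta_i/\bar\theta$ have a bounded empirical third moment and are $o(n^{1/20})$.

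\subsection{Consistency}

\begin{theorem}[Null Case]
\label{thm:null}
For every $\epsilon\in(0,1)$ and $\kappa\ge1$ there are $\eta>0$ and $n_0$ with the following property. If $n\ge n_0$, Assumption~\ref{ass:main} holds and $\psi$ solves \eqref{eq:scaling}, then with probability at least $1-n^{-1/3}$,
\[
T_{n,K}\le\big\|\Psi^{1/2}(A-M)\Psi^{1/2}\big\|\le2+\epsilon .
\]
The second inequality holds for an arbitrary mean matrix $M$.
\end{theorem}

\begin{theorem}[Underfitting Case]
\label{thm:under}
In the setting of Theorem~\ref{thm:null}, put
\[
a_i=\frac{\tau\theta_i^2}{\tau^2+4\sum_jQ_{ij}},\qquad s_k=\sum_{i\in\N_k}a_i,\qquad \tilde n_k=\frac{s_k^2}{\sum_{i\in\N_k}a_i^2}.
\]
With probability at least $1-n^{-1/3}-\sum_ke^{-\tilde n_k/16}$, for all $m<K$,
\[
T_{n,m}\ge\tfrac12|\lambda_K(B)|\min_ks_k-2-\epsilon .
\]
\end{theorem}

By Lemma~\ref{lem:analytic}, replacing $\tau$ by a statistic $\hat\tau=(1+o_P(1))\tau$ multiplies all the $T_{n,m}$ by $1+o_P(1)$. In the balanced model this gives the following.

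\begin{corollary}
\label{cor:main}
Fix $c_0>0$. Suppose that $c_0\theta_{\max}\le\theta_{\min}$, $\theta_{\max}\le1/c_0$, $c_0\le B_{kl}\le1$ and $c_0M_{ij}\le V_{ij}\le M_{ij}/c_0$.
\begin{itemize}
\item[(a)] Suppose that $n_{\min}/\log n\to\infty$, and that $\E[A_{ij}^2;|A_{ij}|>t]\le\chi(t)Q_{ij}$ for all $t$, where $\chi$ is a fixed function decreasing to $0$. There is $C=C(c_0,\chi,\gamma,\epsilon)$ such that the default procedure satisfies $\P(\widehat K=K)\to1$ whenever
\[
|\lambda_K(B)|\,\frac{n_{\min}}n\,\theta_{\min}\ge\frac C{\sqrt n}.
\]
\item[(b)] Suppose instead that $|\lambda_K(B)|\ge c_0$, $n_{\min}\ge c_0n$ and $n\theta_{\min}^2\to\infty$, with no tail condition. Then $\P(\widehat K=K)\to1$ for the regularizer $\hat\tau=\bar d^{\,3/4}$, where $\bar d=n^{-1}\sum_{i\ne j}A_{ij}$.
\end{itemize}
\end{corollary}

The Bernstein condition gives $\chi(t)=O(1/t)$. Part (a) therefore covers every model satisfying Assumption~1 of \citet{liu2025}, with $\log^3n$ replaced by a constant.

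\subsection{Optimality}

\begin{theorem}[Sharp Threshold]
\label{thm:sharp}
Fix $K$ and $c_0>0$. Suppose that
\[
\frac{c_0\sigma^2}n\le V_{ij}\le Q_{ij}\le\frac{\sigma^2}{c_0n}\quad\text{for all }i,j,\qquad
\theta_i^2\le\frac1{c_0n}\sum_{j\in\N_k}\theta_j^2\quad\text{for }i\in\N_k,
\]
and that $n^{-1}\sum_{i\ne j}\E[A_{ij}^2;|A_{ij}|>a\sigma]=o(\sigma^2)$ for every $a>0$. Let $\Psi_0$ be the positive diagonal matrix for which $\Psi_0V\Psi_0$ is doubly stochastic, and put
\[
\mu_K=\big|\lambda_K(\Psi_0^{1/2}M\Psi_0^{1/2})\big|.
\]
There is $C=C(c_0)$ such that, for fixed $\gamma,\epsilon\in(0,1/C)$, the residual version satisfies
\begin{align*}
\P(\widehat K=K)\to1&\qquad\text{if }\ \liminf\mu_K\ge1+C\sqrt{\gamma+\epsilon},\\
\P(\widehat K<K)\to1&\qquad\text{if }\ \limsup\mu_K\le1-C\gamma .
\end{align*}
If $\max_{i,j}M_{ij}^2=o(\sigma^2/n)$, the same holds for the default procedure.
\end{theorem}

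The second part of the next proposition is the known second moment bound \citep{mossel2015,banerjee2018}. We include it for completeness. In both parts self-loops may be observed.

\begin{proposition}
\label{prop:limits}
\begin{itemize}
\item[(a)] There is a model with $K=1$ and $\theta_i\equiv\theta$ that satisfies all the assumptions of \citet{liu2025} except sparseness, and for which their statistic at $m=1$ tends to infinity in probability whenever $C\log n\le n\theta^2=o(\log^2n)$.
\item[(b)] Let $p\le1/2$ and $a\in(0,1)$, and put $\mu^2=na^2p/(1-p)$. Consider Bernoulli weights with means $p$, or with means $p(1+a\xi_i\xi_j)$ for independent uniform signs $\xi_i$. If $\limsup\mu<1$, no estimator of $K$ is consistent under both models.
\end{itemize}
\end{proposition}

Taking $a=1/2$ and $p=1/n$ shows that the order $n^{-1/2}$ in Corollary~\ref{cor:main} is optimal. If $a\to0$, then $\mu_2=(1+o_P(1))\mu$. So no estimator improves the constant $1$ over the class in Theorem~\ref{thm:sharp}.

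\section{DISCUSSION}
\label{sec:discussion}

Self-scaling keeps the universal threshold of SVPS and removes the need for a variance function, exponential tails and logarithmic degrees. Some restriction on the tails, or some prior bound on the variances, is unavoidable. Adding $n^3h_{ij}$ to $A_{ij}$ with probability $n^{-3}$ shifts the mean by an arbitrary matrix $h$, yet it moves the law of $A$ by at most $1/n$ in total variation.

The results have limits. At bounded degree the signal condition is optimal only up to a constant, and the constants in our proof are not practical. The threshold in Theorem~\ref{thm:sharp} is optimal over the class of models, but for a particular variance profile or weight distribution another transformation may do better. We have not optimized the exponents in the spread condition. The null distribution of the statistic remains open.

\appendix

\section{SUPPORTING LEMMAS}
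\label{sec:lemmas}

Replacing $(A,\psi)$ by $(A/\tau,\tau\psi)$ leaves the scaled matrix unchanged, so we may take $\tau=1$. For a symmetric nonnegative matrix $S$, put $f_S(x)=x+x\circ Sx$.

\begin{lemma}
\label{lem:l1}
\begin{itemize}
\item[(a)] For positive vectors, $\|x-y\|_1\le\|f_S(x)-f_S(y)\|_1$. The equation $f_S(\psi)=\one$ has a unique positive solution $\psi=\psi[S]$. It satisfies $\psi_i\le1$ and $\sum_jS_{ij}\psi_i\psi_j=1-\psi_i$.
\item[(b)] If $S'$ is obtained from $S$ by setting a set $D$ of off-diagonal pairs to zero, then
\[
\|\psi[S]-\psi[S']\|_1\le2\sum_{\{i,j\}\in D}S_{ij}\psi_i\psi_j\le2\sum_{\{i,j\}\in D}\min(1,S_{ij}).
\]
If all pairs of $D$ contain one common node, the distance is at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
With $s_i=\operatorname{sign}(x_i-y_i)$,
\[
\sum_is_i\big(f_S(x)-f_S(y)\big)_i=\|x-y\|_1+\frac12\sum_{i,j}S_{ij}(s_i+s_j)(x_ix_j-y_iy_j).
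\]
Every term of the last sum is nonnegative. This gives the inequality and uniqueness. Existence follows from Brouwer's theorem for $x\mapsto1/(1+Sx)$ on $[0,1]^n$. For (b), apply (a) to $f_{S'}$ at $\psi[S]$ and $\psi[S']$.
\end{proof}

\begin{lemma}
\label{lem:analytic}
Let $0<c\le1/10$ and $\psi=\psi[S]$. On the set of complex numbers $h$ and complex symmetric matrices $Z$ with $|h|+\|Z\|_\infty<c$, there is a holomorphic solution $\tilde\psi$ of
\[
\tilde\psi_i\big(1+h+((S+Z)\tilde\psi)_i\big)=1\qquad\text{with}\qquad\max_i|\tilde\psi_i/\psi_i-1|\le3c .
\]
If $h$ and $Z$ are real and $S+Z$ is nonnegative, it is the positive solution.
\end{lemma}

\begin{proof}
In the variables $x_i=\tilde\psi_i/\psi_i$, we seek a fixed point of
\[
x_i\mapsto\Big[\psi_i\Big(1+h+\sum_jZ_{ij}\psi_jx_j\Big)+\sum_jS_{ij}\psi_i\psi_jx_j\Big]^{-1}.
\]
The disc $\mathbb D=\{x\in\mathbb C:|x-1|<c|x+1|\}$ is invariant under $x\mapsto1/x$. Its points satisfy $|x-1|\le3c$ and $|x|\le11/9$. For $x\in\mathbb D^n$, the number $1+h+\sum_jZ_{ij}\psi_jx_j$ lies in the closed disc of radius $11c/9$ about $1$, which is a compact subset of $\mathbb D$. The bracket is a convex combination of this number, with weight $\psi_i>0$, and the $x_j$. So the map sends $\mathbb D^n$ into a compact subset of itself.

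By the theorem of \citet{earle1970}, the iterates of such a holomorphic map converge to its unique fixed point. The iterates started from $\one$ are bounded and holomorphic in $(h,Z)$, so their limit is holomorphic. For real $(h,Z)$ the limit is real and positive.
\end{proof}

\begin{lemma}
\label{lem:sigma}
If $n^{-1}\sum_{i\ne j}\E[A_{ij}^2;|A_{ij}|>\sigma n^{1/4}]=o(\sigma^2)$, then $\hat\sigma/\sigma\to1$ in probability.
\end{lemma}

\begin{proof}
The entries above $\sigma n^{1/4}$ in modulus contribute $o(\sigma^2)$ to $\hat\sigma^2$ in mean. The contribution of the others has variance $O(\sigma^4n^{-1/2})$.
\end{proof}

\section{PROOFS OF THE MAIN RESULTS}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:null}}

The first inequality is Weyl's, since $M$ has rank $K$. For the second, take $\tau=1$. We choose $c\in(0,\epsilon/100)$ small in terms of $\epsilon$ and $\kappa$, set
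\[
\delta=c^3/8,\qquad \ell=\lceil10\epsilon^{-1}\log n\rceil,
\]
then choose $\eta\le\delta/4$ small in terms of $c$, and finally take $n$ large. Constants $C$ may depend on $\epsilon,\kappa,c$, and constants $C_0$ are absolute. We write $\psi(A')$ for $\psi[A'\circ A']$.

We will use the following consequence of the Cauchy--Schwarz inequality. If $Y$ is symmetric with entries in $[0,Cn^{-0.9}]$, then
\begin{equation}
\label{eq:power}
(Y^m)_{ij}\le Cn^{-0.8}\|Y\|^{(m-2)_+},\qquad m\ge1 .
\end{equation}

\paragraph{Step 1: large entries.}
Call a pair $e=\{i,j\}$ \emph{large} if $|A_e|>\delta$, and \emph{small} otherwise. Define matrices with zero diagonal by
\[
P_e=\P(e\text{ large}),\qquad L_e=\E[A_e^2;\ e\text{ large}],\qquad M^\circ_e=\E[A_e\mid e\text{ small}].
\]
Then $P_e\le L_e/\delta^2\le Cn^{-0.9}$, $|M_e^\circ|\le\min(\delta,2n^{-0.45})$ and $|M_e-M^\circ_e|\le2L_e/\delta$. By Cauchy--Schwarz and Assumption~\ref{ass:main}, $\|L\|_F\le(\eta\kappa)^{1/4}$. Put
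\[
N=A-M^\circ,\qquad X=\Psi^{1/2}N\Psi^{1/2}.
\]
Since $\psi_i\le1$ and $|M_{ii}|\le n^{-0.45}$, for small $\eta$ it suffices to show $\|X\|\le2+\epsilon/2$. We have $|N_e|\le2\delta$ on small pairs, and $|X_e|\le1+\delta$ on all pairs.

Let $\mathcal E$ be the event that every component of the graph of large pairs has at most one cycle. A component with two cycles contains either three edge-disjoint paths (possibly closed) with ends among two nodes, or two edge-disjoint cycles through one node. For small $\eta$ we have $\|P\|\le1/2$, so \eqref{eq:power} gives $\sum_{m\ge1}(P^m)_{ij}\le Cn^{-0.8}$. Hence
\begin{equation}
\label{eq:E}
\P(\mathcal E^c)\le C\big(n^2n^{-2.4}+n\,n^{-1.6}\big)\le Cn^{-0.4}.
\end{equation}

\paragraph{Step 2: a regularity event.}
Let $\psi^*=\psi[Q]$, and let $\psi^{(i)}$ be the scaling of $A$ with row and column $i$ set to zero. Let $\mathcal G$ be the event that
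\begin{itemize}
\item[(G1)] every node belongs to at most $n^{1/4}$ large pairs;
\item[(G2)] $\big|\sum_{j:\{i,j\}\text{ small}}M^\circ_{ij}N_{ij}\psi^{(i)}_j\big|\le c/4$ for every $i$;
\item[(G3)] $\|\psi-\psi^*\|_1\le3\delta n$.
\end{itemize}
We claim that $\P(\mathcal G^c)\le\exp(-n^{1/5})$. For (G1), the expected count is at most $Cn^{0.1}$, and Chernoff's bound applies. For (G2), the vector $\psi^{(i)}$ is independent of row $i$. Given it, the summands are independent, centered and bounded by $4n^{-0.45}$, with total variance at most $4n^{-0.8}$. Bernstein's inequality applies.

For (G3), Lemma~\ref{lem:l1}(a) gives
\[
\|\psi-\psi^*\|_1\le\sum_i\Big|\sum_j(A_{ij}^2-Q_{ij})\psi_i^*\psi_j^*\Big|.
\]
Split $A_{ij}^2$ into its small and large parts. In each row the small part has variance at most $\delta^2\sum_jQ_{ij}\psi^*_i\psi^*_j\le\delta^2$. Thus
\begin{equation}
\label{eq:l1mean}
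\E\|\psi-\psi^*\|_1\le\delta n+2\sum_{i,j}L_{ij}+\sum_iQ_{ii}\le2\delta n .
\end{equation}
By Lemma~\ref{lem:l1}(b), changing one block $(A_{ij})_{j>i}$ moves $\psi$ by at most $4$ in $\ell_1$. McDiarmid's inequality completes the proof of the claim.

Call $A'$ a \emph{modification} of $A$ if it arises by replacing the entries on at most $2\ell$ small pairs with other values in $[-\delta,\delta]$. Write $\psi'=\psi(A')$, $N'=A'-M^\circ$ and
\[
r(A')=\max\Big(1,\ \max_i\sum_j\psi'_i\psi'_j(N'_{ij})^2\Big).
\]
For every modification,
\begin{equation}
\label{eq:rows}
r(A')\le n\ \text{ always},\qquad r(A')\le1+c\ \text{ on }\mathcal G .
\end{equation}
The first bound follows from the triangle inequality. For the second, $(N'_e)^2\le(A'_e)^2-2M^\circ_eN'_e$, so row $i$ sums to at most $1+2\psi_i'|\sum_jM^\circ_{ij}N'_{ij}\psi'_j|$. By (G1), the large pairs contribute $O(n^{0.25-0.45})$ to this bound. Lemma~\ref{lem:l1}(b) gives $\|\psi'-\psi^{(i)}\|_1\le2+8\ell$. So on the small pairs we may replace $(N',\psi')$ by $(N,\psi^{(i)})$ at a cost $O(\ell n^{-0.45})$, and then (G2) applies.

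\paragraph{Step 3: expansion of the trace.}
Erasing backtracks reduces a closed walk of length $2\ell$ to a unique walk $\omega=(i_0,\dots,i_k)$ with $i_k=i_0$, $k\le2\ell$ even, and $i_{t-1}\ne i_{t+1}$ for $0<t<k$. Grouping walks by their reduction gives
\[
\tr X^{2\ell}=\sum_\omega N_\omega F_\omega(A),\qquad
N_\omega=\prod_{t=1}^kN_{i_{t-1}i_t},\qquad
F_\omega(A)=\mathcal T_\omega(X\circ X)\prod_{t=1}^k\psi_{i_t}.
\]
Here $\mathcal T_\omega(Y)$ is the sum, over the walks reducing to $\omega$, of the product of $Y_e$ over the erased backtracks. For every complex symmetric $Y$,
\begin{equation}
\label{eq:trees}
|\mathcal T_\omega(Y)|\le4^\ell\|Y\|_\infty^{\ell-k/2}.
\end{equation}
To see this, lift the walk to the universal covering tree of the complete graph. Each step moves toward or away from the end of the lift of $\omega$, and there are at most $4^\ell$ such patterns. The steps toward it are determined. There are $\ell-k/2$ steps away from it. Each carries one factor $Y_e$, whose moduli sum to at most $\|Y\|_\infty$ over the choices for that step.

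By \eqref{eq:rows} and \eqref{eq:trees}, the terms with $k=0$ contribute at most $n4^\ell(1+c)^\ell+o(1)$ in expectation.

For $k>0$, let $H$ be the simple graph traced by $\omega$, rooted at $i_0$. Let $g\ge1$ be its number of edges minus its number of nodes plus one, and let $m_e$ be the number of times $\omega$ traverses $e$. Only the root can have degree one, and $\sum_v(\deg v-2)=2g-2$. Therefore $\sum_v(\deg v-2)_+\le2g-1$, and at most $6g$ edges touch a node of degree three or more.

Call the root and the nodes of degree three or more \emph{branch nodes}. There are $v\le2g$ of them. They cut $H$ into $v+g-1\le3g$ paths, possibly closed, which we call \emph{segments}. The walk $\omega$ is a concatenation of whole segments.

\paragraph{Step 4: edges traversed once.}
Condition on the $\sigma$-field $\mathcal F$ generated by the set of large pairs and their entries. It determines $\mathcal E$. Given $\mathcal F$, the variables $N_e$ on small pairs are independent and centered. Let $J$ be the set of small edges of $H$ with $m_e=1$.

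For $e\in J$, the product of $N_\omega$ with a function not depending on $A_e$ has conditional mean zero. We may thus subtract from $F_\omega$ its value at $A_e=M^\circ_e$, for each $e\in J$ in turn. This gives
\begin{equation}
\label{eq:cancel}
\E[N_\omega F_\omega\mid\mathcal F]=\E\Big[\int_{[0,1]^J}N_\omega\prod_{e\in J}N_e\cdot\partial_JF_\omega(A^\zeta)\,d\zeta\ \Big|\ \mathcal F\Big].
\end{equation}
Here $\partial_J=\prod_{e\in J}\partial/\partial A_e$, and $A^\zeta$ is the modification with entries $M^\circ_e+\zeta_eN_e$ on $J$.

Fix $A'=A^\zeta$. The function $F_\omega$ depends on $A_e$ only through $A_e^2$ and $N_e^2$. For $w\in\mathbb C^J$, define $\widetilde F(w)$ by substituting $(A'_e)^2+2A'_ew_e$ and $(N'_e)^2+2N'_ew_e$ for them, with the scaling given by Lemma~\ref{lem:analytic}. Each variable is differentiated only once, so $\partial_JF_\omega(A')=\partial_J\widetilde F(0)$.

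Let $D_e\in[2,2\ell]$ be the larger of the degrees in $H$ of the two ends of $e$. On the polydisc $|w_e|\le c/(4\delta D_e)$, the perturbations of $A'\circ A'$ and $N'\circ N'$ have $\|\cdot\|_\infty$ norm at most $c/2$ and $c$, respectively. By Lemma~\ref{lem:analytic} and \eqref{eq:trees}, $\widetilde F$ is holomorphic there and
\[
|\widetilde F|\le4^\ell(1+3c)^{2\ell}(r(A')+c)^\ell\prod_t\psi'_{i_t}.
\]
At most $6g$ edges have $D_e>2$, and $8\delta/c=c^2$. Cauchy's estimate therefore yields
\begin{equation}
\label{eq:cauchy}
|\partial_JF_\omega(A')|\le c^{2|J|}\,\ell^{6g}\,4^\ell(1+3c)^{2\ell}(r(A')+c)^\ell\prod_t\psi'_{i_t}.
\end{equation}

\paragraph{Step 5: decoupling the scaling from the walk.}
Put $\varphi_i(A')=\max(\psi_i(A'),c)$ and $\Phi_H(A')=\prod_{\{i,j\}\in H}\varphi_i(A')\varphi_j(A')$. We bound the integrand of \eqref{eq:cancel} edge by edge, using
\[
|N_\omega|\prod_t\psi'_{i_t}=\prod_{e=\{i,j\}\in H}\Big(|N_e|\sqrt{\psi'_i\psi'_j}\Big)^{m_e}.
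\]
\begin{itemize}
\item An edge of $J$, with its extra factors $|N_e|$ and $c^2$, gives at most $c^2N_e^2\le N_e^2\varphi_i\varphi_j$.
\item Any other small edge gives at most $N_e^2\varphi_i\varphi_j(2\delta)^{m_e-2}$.
\item A large edge gives at most $(1+\delta)^{m_e}\le(1+\delta)^{m_e}c^{-2}\varphi_i\varphi_j$.
\end{itemize}
In particular, the integrand and the number of walks are both at most $\exp(C\log^2n)$. So $\mathcal G^c$ contributes $o(1)$ in total.

Let $A^H$ be $A$ with the entries on $H$ set to zero, and let $b$ be the number of large edges of $H$. Lemma~\ref{lem:l1}(b) gives $\|\psi(A')-\psi(A^H)\|_1\le4\delta^2\ell+2b$. At a node $i$, the ratio of the two values of $\varphi_i$ is at most $\exp(|\psi_i(A')-\psi_i(A^H)|/c)$, and also at most $1/c$. Use the first bound for up to two edges at each node, and the second for the remaining ones. This gives
\begin{equation}
\label{eq:decouple}
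\big(\Phi_H(A')/\Phi_H(A^H)\big)^{\pm1}\le c^{-2g}e^{c\ell}e^{4b/c}.
\end{equation}
Consequently, on $\mathcal G$ the integrand of \eqref{eq:cancel} is at most
\begin{equation}
\label{eq:integrand}
4^\ell e^{C_0c\ell}(C\ell)^{Cg}\,(2\delta)^{x(\omega)}\,\Phi_H(A^H)\prod_{e\in H}\xi_e
\end{equation}
in modulus, where
\[
x(\omega)=\sum_{e\text{ small}}(m_e-2)_+,\qquad
\xi_e=N_e^2\one\{e\text{ small}\}+c^{-2}e^{4/c}\one\{e\text{ large}\}.
\]

\paragraph{Step 6: summing over the walks on a given graph.}
Fix the rooted graph $H$ and suppose that $\mathcal E$ holds. Mark the segments that contain a small edge. Between traversals of marked segments, $\omega$ is a non-backtracking walk in the graph of large pairs. A component with at most one cycle has at most two such walks with given ends and length, one for each direction around the cycle.

To each traversal of a marked segment attach a record. It consists of the starting time, the oriented segment, and one bit selecting the unmarked stretch that follows. The walk is determined by $k$, one initial bit and these records. There are at most $12g$ possible records for each starting time. The first two traversals of the marked segments account for at most $6g$ records, and every other record adds at least one to $x(\omega)$. Since $g\le2\ell$,
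\begin{equation}
\label{eq:walks}
\sum_{\omega\text{ tracing }H}(2\delta)^{x(\omega)}\le4\ell(1+24g\ell)^{6g}(1+24g\delta)^{2\ell}\le(C\ell)^{Cg}e^{48g\delta\ell}.
\end{equation}

\paragraph{Step 7: summing over the graphs.}
After \eqref{eq:integrand} and \eqref{eq:walks} we drop the indicators of $\mathcal E$ and $\mathcal G$. The variables $\xi_e$, $e\in H$, are independent of each other and of $A^H$, and
\[
\E\xi_e\le Q'_e,\qquad\text{where } Q'=Q+c^{-2}e^{4/c}P .
\]
With probability at least $1/2$, independently of $A^H$, all edges of $H$ are small. So \eqref{eq:decouple} with $A'=A$ gives $\E\Phi_H(A^H)\le2c^{-2g}e^{c\ell}\,\E\Phi_H(A)$. Therefore
\[
\E\Big[\Phi_H(A^H)\prod_{e\in H}\xi_e\Big]\le2c^{-2g}e^{c\ell}\,\E\prod_{e\in H}Y_e,\qquad Y_{ij}=\varphi_i(A)Q'_{ij}\varphi_j(A).
\]
The matrix $Y$ does not depend on $H$, and its entries are at most $Cn^{-0.9}$. As before, $\mathcal G^c$ contributes $o(1)$ in total.

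On $\mathcal G$, the numbers $\Delta_i=|\varphi_i(A)-\psi^*_i|\le1$ have average at most $2c$. H\"older's inequality gives $\sum_{i,j}Q_{ij}^2\Delta_i^2\le\kappa^{2/3}(2c)^{1/3}$. The matrix $(\psi^*_iQ_{ij}\psi^*_j)$ is symmetric with row sums at most one, so
\[
\|Y\|\le\beta:=1+2\kappa^{1/3}(2c)^{1/6}+c^{-2}e^{4/c}\|P\|_F .
\]
For given $g$, there are at most $(C\ell)^{Cg}$ ways to choose $v$ and the ends and lengths of the segments. For each choice, sum over the inner nodes of the segments by \eqref{eq:power}, and then over the $v\le2g$ branch nodes. Since $v-0.8(v+g-1)\le1-0.4g$,
\[
\sum_{H\text{ with given }g}\ \prod_{e\in H}Y_e\le(C\ell)^{Cg}\beta^{2\ell}n^{1-0.4g}.
\]
Collecting the bounds, with $g=0$ standing for the terms $k=0$,
\[
\E\big[\one_{\mathcal E}\tr X^{2\ell}\big]\le o(1)+n\,4^\ell e^{C_0c\ell}\beta^{2\ell}\sum_{g\ge0}\Big((C\ell)^Ce^{48\delta\ell}n^{-0.4}\Big)^g .
\]
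By the choice of $\delta$ and $\ell$ we have $e^{48\delta\ell}\le Cn^{0.1}$, so the series is at most $2$. Choose $c$, and then $\eta$, so that $4e^{C_0c}\beta^2\le(2+\epsilon/4)^2$. Markov's inequality gives
\[
\P\big(\mathcal E,\ \|X\|>2+\epsilon/2\big)\le3n(1-\epsilon/10)^{2\ell}\le3/n .
\]
Together with \eqref{eq:E}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:under}}

Let $I_i$ be the indicator that $\sum_jA_{ij}^2\le4\sum_jQ_{ij}$. Markov's inequality gives $\E I_i\ge3/4$. Since $\psi_j\le1/\tau$, equation \eqref{eq:scaling} gives $\theta_i^2\psi_i\ge a_iI_i$.

Each independent entry of $A$ affects at most two of the $I_i$. The inequality of \citet{finner1992} then gives $\E\prod_if_i(I_i)\le\prod_i(\E f_i(I_i)^2)^{1/2}$ for nonnegative functions $f_i$. With Hoeffding's lemma,
\[
\E\exp\Big(-t\sum_{i\in\N_k}a_i(I_i-\E I_i)\Big)\le\exp\Big(\frac{t^2}4\sum_{i\in\N_k}a_i^2\Big).
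\]
So $\sum_{i\in\N_k}\theta_i^2\psi_i\ge s_k/2$ with probability at least $1-e^{-\tilde n_k/16}$. These sums are the squared norms of the orthogonal columns of $\Psi^{1/2}\Theta\Pi$. Hence $|\lambda_K(\Psi^{1/2}M\Psi^{1/2})|\ge\frac12|\lambda_K(B)|\min_ks_k$. Weyl's inequality and Theorem~\ref{thm:null} finish the proof. \qed

\subsection{Proof of Corollary \ref{cor:main}}

Put $d=n\theta_{\min}^2$. Then $Q_{ij}\asymp d/n$ and $\sigma^2\asymp d$.

(a) Take $\tau=\gamma\sigma$. The spread condition holds with $\kappa=\kappa(c_0,\gamma)$. We have $|\lambda_K(B)|\le\|B\|_F/\sqrt K\le\sqrt K$ and $n_{\min}\le n/K$, so the signal condition implies $d\ge C^2$. Let $\eta$ be given by Theorem~\ref{thm:null} for $\epsilon/2$. The Lindeberg condition holds once $\chi(\eta\gamma\sigma)\le\eta\gamma^2$, which is true for large $C$. Moreover $s_k\asymp\gamma|\N_k|\theta_{\min}/\sqrt n$ and $\tilde n_k\asymp|\N_k|$.

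For large $C$, the two theorems thus give $T_{n,K}\le2+\epsilon/2$ and $T_{n,K-1}\ge4$ with probability tending to one. Lemmas~\ref{lem:analytic} and~\ref{lem:sigma} allow us to replace $\tau$ by $\hat\tau$.

(b) Take $\tau=(\E\bar d)^{3/4}\asymp d^{3/4}$. Chebyshev's inequality gives $\hat\tau/\tau\to1$ in probability. Since $nQ_{ij}/\tau^2=O(d^{-1/2})$, Assumption~\ref{ass:main} eventually holds with $\kappa=1$ and any fixed $\eta$. Finally, $s_k\asymp d^{1/4}\to\infty$ and $\tilde n_k\asymp n$. \qed

\subsection{Proof of Proposition \ref{prop:limits}}

(a) Let each weight be a Bernoulli variable with mean $\theta^2$ times an independent standard exponential variable. The variance function is $\nu(x)=2x-x^2$ on $[0,1]$, which we extend by $\nu(x)=x$. The Bernstein condition holds because $\E|A_{ij}-\theta^2|^q\le2\,q!\,\theta^2$.

Put $d=n\theta^2$. With probability tending to one, all degrees $d_i$ lie in $[d/2,2d]$. The fitted variances $\nu(d_id_j/\sum_ld_l)$ are then of order $d/n$, so the SVPS scaling factors are of order $d^{-1/2}$. Also with probability tending to one, some pair has weight above $\frac12\log n$ and no self-loop at either end. The corresponding $2\times2$ principal submatrix of the scaled matrix has eigenvalues $\pm x$, with $x$ at least of order $d^{-1/2}\log n\to\infty$. By interlacing, the statistic at $m=1$ is at least $x$.

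(b) The likelihood ratio of the second model to the first has second moment
\[
\E\prod_{i\le j}\Big(1+\frac{\mu^2}n\zeta_i\zeta_j\Big)\le e^{\mu^2/2}\,\E\exp\Big(\frac{\mu^2}{2n}\Big(\sum_i\zeta_i\Big)^2\Big)\le\frac{e^{\mu^2/2}}{\sqrt{1-\mu^2}},
\]
where the $\zeta_i$ are independent uniform signs. By Cauchy--Schwarz, if $\P(\widehat K\ne1)\to0$ under the first model, the same is true under the second. \qed

\section{PROOF OF THE SHARP THRESHOLD}
\label{sec:proof_sharp}

We prove Theorem~\ref{thm:sharp} in units where $\tau=\gamma\sigma=1$. Constants in $O(\cdot)$ may depend on $\gamma$, $\epsilon$ and $K$, while $C$ depends only on $c_0$. Write $M=U\Lambda U^\top$, where $U$ has $K$ orthonormal columns. By assumption, the rows of $U$ have norm $O(n^{-1/2})$, and $|M_{ij}|=O(n^{-1/2})$. Let $W$ be the off-diagonal part of $A-M$. In this appendix $\psi=\psi[W\circ W]$ and $\psi^*=\psi[V]$, and $\hat\psi$ is the scaling computed by the procedure.

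\subsection{Reduction to the Scaling of the Noise}

\begin{lemma}
\label{lem:pilot}
In both cases of Theorem~\ref{thm:sharp}, $\max_i|\hat\psi_i/\psi_i-1|=o_P(1)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:analytic} and~\ref{lem:sigma}, it suffices to show that the matrix being scaled is within $o_P(1)$ of $W\circ W$ in $\|\cdot\|_\infty$. Chebyshev's inequality and a union bound give $\|W\|_\infty=O_P(\sqrt n)$. This settles the default procedure when $\max|M_{ij}|=o(n^{-1/2})$.

For the residual version, $t$ takes one of two deterministic values with probability tending to one. So we may treat $t\asymp n^{-1/4}$ and $\rho\asymp n^{3/8}$ as deterministic. Off the diagonal, $|\E\widetilde A_{ij}-M_{ij}|\le Q_{ij}/t=O(n^{-3/4})$. The matrix Bernstein inequality gives $\|\widetilde A-\E\widetilde A\|=O_P(\sqrt{\log n})$. Hence $\|\widetilde A-M\|=O_P(n^{1/4})$, and all rows of $\widetilde A$ and $\widetilde A-M$ have norm $O_P(\sqrt{\log n})$. By the scalar Bernstein inequality, all rows of $(\widetilde A-M)U$ have norm $O_P(n^{-1/4}\log n)$.

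Let $f(x)=x^2/(x^2+\rho^2)$. The resolvent identity gives $\|f(\widetilde A)-f(M)\|\le\|\widetilde A-M\|/\rho$. We also have $f(0)=0$ and $|x(1-f(x))|\le\rho$. The decomposition
\[
\widehat M-M=\widetilde A\big(f(\widetilde A)-f(M)\big)+(\widetilde A-M)f(M)-M\big(I-f(M)\big)
\]
then shows that all rows of $\widehat M-M$ have norm $O_P(n^{-1/8}\log n)$. By Cauchy--Schwarz, the pairs with $|A_{ij}|\le t$ contribute $o_P(1)$ to $\max_i\sum_{j\ne i}|R_{ij}^2-W_{ij}^2|$.

On the other pairs, $|R_{ij}^2-W_{ij}^2|\le3|M_{ij}A_{ij}|$. It remains to show that
\[
\max_i\sum_j|A_{ij}|\one\{|A_{ij}|>t\}=o_P(\sqrt n).
\]
The entries with modulus in $(t,1]$ contribute $O_P(n^{1/4})$ by Bernstein's inequality. For those above $1$, each row sum has mean $O(1)$, and the variances of the $n$ row sums add up to $o(n)$. Chebyshev's inequality and a union bound conclude.
\end{proof}

\subsection{The Resolvent on the Signal Space}

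Let $z=2+\epsilon$ and $G_\pm=\big(z\widehat\Psi^{-1}\mp(A-M)\big)^{-1}$.

\begin{lemma}
\label{lem:resolvent}
With probability tending to one, $G_+$ and $G_-$ are positive definite. Moreover $U^\top G_\pm U=U^\top\diag(q)U+o_P(1)$, where $q$ is deterministic and, with $s=1-\max_i\psi_i^*$,
\[
\frac{2\psi_i^*}{z+\sqrt{z^2-4s}}\le q_i\le\psi^*_i .
\]
\end{lemma}

\begin{proof}
The Lindeberg condition passes from $A$ to $W$. Define small pairs, $L$, $M^\circ$, $N$ and $X$ as in Step~1 above, with $W$ in place of $A$. Now let $\delta\to0$ so slowly that $\delta\ge n^{-1/4}$ and $\sum_{i,j}L_{ij}=o(\delta^2n)$. Since $L_{ij}=O(1/n)$, we have $\|L\|_F=o(\delta)$, and so $\|A-M-N\|=o(1)$. Theorem~\ref{thm:null}, applied to $W$, gives $\|X\|\le2+o_P(1)$. With Lemma~\ref{lem:pilot}, this proves positive definiteness and
\begin{equation}
\label{eq:neumann}
G_\pm=\sum_{k\ge0}(\pm1)^kz^{-k-1}(\Psi N)^k\Psi+o_P(1).
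\end{equation}
The terms decay geometrically with probability tending to one. By polarization, it suffices to study $u^\top(\Psi N)^k\Psi u$ for fixed $k$ and a deterministic unit vector $u$ in the range of $U$.

Form $W^\circ$ by replacing each large entry of $W$ by an independent draw from its law conditional on being small. Then $W^\circ$ is independent of the large pairs and their entries. Put $N^\circ=W^\circ-M^\circ$, $v_k=(N^\circ\Psi^*)^ku$ and $y_k=\Psi^*v_k$. The entries of $N^\circ$ are independent, centered and bounded by $2\delta$, with variances $O(1/n)$. It follows that
\begin{equation}
\label{eq:eighth}
\E\,v_k(i)^8=O(n^{-4}).
\end{equation}
Indeed, in a nonzero term the eight walks from $i$ use every edge at least twice. If they visit $j$ other nodes, they use at least $j$ edges, each contributing $O(1/n)$. The eight entries of $u$ contribute $O(n^{-4})$.

Let $\|x\|_*^2=\sum_ix_i^2/\psi_i\ge\|x\|_2^2$ and $\hat y_k=(\Psi N)^k\Psi u$. We show by induction that $\|\hat y_k-y_k\|_*=o_P(1)$. We have $\hat y_0-y_0=(\Psi-\Psi^*)v_0$ and
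\[
\hat y_{k+1}-y_{k+1}=\Psi N(\hat y_k-y_k)+\Psi(N-N^\circ)y_k+(\Psi-\Psi^*)v_{k+1}.
\]
In the norm $\|\cdot\|_*$, the operator $\Psi N$ has norm $\|X\|$, which handles the first term. For the second, $\|\Psi x\|_*\le\|x\|_2$ and
\[
\E\big[\|(N-N^\circ)y_k\|_2^2\mid W^\circ\big]\le4\sum_{i,j}L_{ij}y_k(j)^2+4\delta^{-2}\|L\|^2\|y_k\|_2^2,
\]
whose mean is $o(1)$.

For the third term and the base case, use $1/\psi_i\le1+r_i+r_i'$, where $r_i=\sum_j(W^\circ_{ij})^2$ and $r'_i=\sum_jW_{ij}^2\one\{|W_{ij}|>\delta\}$. This gives
\[
\|(\Psi-\Psi^*)v_k\|_*^2\le\Big(\frac{\|\psi-\psi^*\|_1}n\Big)^{1/2}\Big(n\sum_i(1+r_i)^2v_k(i)^4\Big)^{1/2}+\sum_ir'_iv_k(i)^2 .
\]
The first factor is $o_P(1)$ by \eqref{eq:l1mean}. The second is $O_P(1)$ by \eqref{eq:eighth} and $\E r_i^4=O(1)$. The last sum has mean $o(1)$, because $r_i'$ is independent of $W^\circ$. This completes the induction.

It remains to evaluate $u^\top y_k$. It is a sum over walks of length $k$, each with a factor $u_{i_0}u_{i_k}=O(1/n)$. Two walks have nonzero covariance only if they share an edge, so the count used for \eqref{eq:eighth} gives variance $O(1/n)$. In the mean, walks whose graph has a cycle contribute $O(1/n)$, and walks using an edge three or more times contribute $O(\delta)$.

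The remaining walks are closed and traverse each edge of a tree twice. They occur only for $k=2j$, and their shapes are counted by the Catalan number $\mathrm{Cat}_j$. We have $\sum_{a,b}|\operatorname{Var}W^\circ_{ab}-V_{ab}|=o(n)$, and all variances are $O(1/n)$. So at a cost $o(1)$ we may use the variances $V$ and let nodes repeat. A shape rooted at $i$ then contributes $u_i^2\psi_i^*$ times a sum of products of $j$ entries of $\Psi^*V\Psi^*$. This matrix has row sums in $[s,1]$, so that sum lies in $[s^j,1]$. Insert this in \eqref{eq:neumann} and use
\[
\sum_{j\ge0}\mathrm{Cat}_j\,s^jz^{-2j-1}=\frac2{z+\sqrt{z^2-4s}}\le1,\qquad 0\le s\le1. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

We first compare $\psi^*$ with the diagonal $\psi_0$ of $\Psi_0$. The bounds on $V$ and the scaling equation give $\gamma/C\le\psi_{0,i}\le C\gamma$. Hence the entries of $P_0=\Psi_0V\Psi_0$ are at least $\alpha/n$, for some $\alpha=\alpha(c_0)\in(0,1)$. The ratios $x_i=\psi_i^*/\psi_{0,i}$ satisfy $x_i(\psi_{0,i}+(P_0x)_i)=1$. Let $x_+$, $x_-$ and $\bar x$ be their maximum, minimum and mean. Then
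\[
x_+\big(\alpha\bar x+(1-\alpha)x_-\big)\le1\le x_-\big(C\gamma+\alpha\bar x+(1-\alpha)x_+\big).
\]
Subtracting gives $x_+-x_-\le C\gamma/\alpha$. The same display gives $x_-^2\le1\le x_+(C\gamma+x_+)$. So $|x_i-1|\le C\gamma$ for all $i$, and $s\ge1-C\gamma$. By Lemma~\ref{lem:resolvent}, the matrices $\Gamma_\pm=U^\top G_\pm U$ and $\Gamma_0=U^\top\Psi_0U$ satisfy
\begin{equation}
\label{eq:loewner}
\big(1-C\sqrt{\gamma+\epsilon}\big)\Gamma_0\preceq\Gamma_\pm\preceq(1+C\gamma)\Gamma_0
\end{equation}
with probability tending to one.

We finish with the usual reduction to dimension $K$ \citep[cf.][]{bgn2011}. By Sylvester's law of inertia, the number of eigenvalues of $\pm\widehat\Psi^{1/2}A\widehat\Psi^{1/2}$ above $z$ equals the number of positive eigenvalues of $\pm M-G_\pm^{-1}$. This in turn equals the number of eigenvalues of $\pm\Gamma_\pm^{1/2}\Lambda\Gamma_\pm^{1/2}$ above $1$.

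By \eqref{eq:loewner} and Ostrowski's theorem, the eigenvalues of $\Gamma_\pm^{1/2}\Lambda\Gamma_\pm^{1/2}$ are those of $\Gamma_0^{1/2}\Lambda\Gamma_0^{1/2}$ multiplied by factors in $[1-C\sqrt{\gamma+\epsilon},\,1+C\gamma]$. The latter eigenvalues are the $K$ nonzero eigenvalues of $\Psi_0^{1/2}M\Psi_0^{1/2}$, and their smallest modulus is $\mu_K$. Both claims follow after enlarging $C$. \qed

\end{document}
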